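\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Almkvist-Zudilin supercongruence]
{A short proof of the supercongruence for\\ the Almkvist-Zudilin numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11A07; Secondary 11B65}

\begin{abstract}
Amdeberhan and Tauraso proved that the Almkvist-Zudilin numbers satisfy
$a_0(pn)\equiv a_0(n) \pmod{p^3}$ for all primes $p\geq5$. We give a short
proof directly from the defining sum. It reduces the claim to a congruence
between two quadratic polynomials, which we check at $0$, $1$ and $2$ by means
of one elementary identity. The same identity shows that the companion numbers
$a_i(pn)$ are divisible by $p^2$ for $0<i<p/2$, which extends their range
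$0<i<p/3$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Gessel~\cite{Ge} showed that the {\em Ap\'ery numbers}
$A(n)=\sum_k\binom nk^2\binom{n+k}k^2$ obey the {\em supercongruence}
$A(pn)\equiv A(n)\pmod{p^3}$ for every prime $p\geq5$. The model for such
statements is the congruence of Wolstenholme and Ljunggren~\cite{Lj},
\begin{equation}\label{WL}
\binom{pb}{pc}\equiv\binom bc \pmod{p^3}\qquad(p\geq5,\ b\geq c\geq0).
\end{equation}
Apart from textbook facts, \eqref{WL} is the only result we use without proof.

\smallskip
\noindent
Our notation is that of~\cite{AT}. The letter $p$ always stands for a prime
$p\geq5$, and $\mathbb N^+=\{1,2,\dots\}$. A rational number is
{\em $p$-integral} if its denominator is prime to $p$, and $u\equiv_{p^s}v$
means that $(u-v)/p^s$ is $p$-integral. We write $(x)_r=x(x+1)\cdots(x+r-1)$,
with $(x)_0=1$.

\smallskip
\noindent
The sequences under study are $a_i(n)=\sum_{k\geq0}t_i(n,k)$, for $i\geq0$ and
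$n\in\mathbb N^+$, where
\begin{equation}\label{def}
\begin{split}
t_i(n,k)&=(-1)^{n-k}\binom{3k+i}k\binom{2k+i}k\binom n{3k+i}\binom{n+k}k3^{n-3k-i}\\
&=(-1)^{n-k}\,3^{n-3k-i}\,\frac{(n+k)!}{k!^3\,(k+i)!\,(n-3k-i)!}
\end{split}
\end{equation}
if $3k+i\leq n$, and $t_i(n,k)=0$ otherwise. The case $i=0$ gives the
{\em Almkvist-Zudilin numbers}. The following theorem was conjectured by Chan,
Cooper and Sica~\cite{CCS} and is the main result of Amdeberhan and
Tauraso~\cite{AT}.

\begin{theorem}\label{main}
For every prime $p\geq5$ and every $n\in\mathbb N^+$, we have
$a_0(pn)\equiv_{p^3}a_0(n)$.
\end{theorem}

\noindent
The proof in~\cite{AT} cuts the sum for $a_0(pn)$ into blocks of $p$ consecutive
terms. It then expands the binomial coefficients in harmonic numbers, divides
each block into three ranges, and evaluates three auxiliary sums with the help
of earlier congruences involving Fermat quotients. Alinquant and
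Osburn~\cite{AO} later proved the stronger statement
$a_0(p^sn)\equiv_{p^{3s}}a_0(p^{s-1}n)$. They replace the defining sum by
Gorodetsky's expression~\cite{Go} for the sequence as the constant terms of the
powers of a Laurent polynomial in three variables. That expression rests in
turn on creative telescoping by computer.

\smallskip
\noindent
Our aim is a simpler proof of Theorem~\ref{main}. We keep the blocks
of~\cite{AT}, but we factor out the first term of each block. Modulo $p^3$, what
is left depends on a single integer $N$, and is a quadratic polynomial in $N$.
It therefore suffices to know it for $N=0,1,2$, where it can be summed in closed
form. Two known ideas are at work here. Moving parameters by multiples of $p$ to
reach a summable series is a standard device; see Long~\cite{Lo}. Deducing a
congruence modulo $p^3$ from three specializations is the simplest instance of
the local-global principle of Pan, Tauraso and Wang~\cite{PTW}.

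\smallskip
\noindent
Section~2 contains two exact formulas. In Section~3 we use them to prove the
other theorem of~\cite{AT}, namely $a_i(pn)\equiv_{p^2}0$, for a wider range of
$i>0$. Sections~4 and~5, which do not depend on Section~3, prove
Theorem~\ref{main}. Two remarks follow in Section~6.

\section{Preliminary results}

\noindent
The first formula is a special case of the Pfaff-Saalsch\"utz summation
\cite[\S2.2]{Ba}. We prove it directly.

\begin{lemma}\label{identity}
For $x\in\mathbb N^+$,
$$\sum_{r=0}^{\lfloor x/3\rfloor}\frac{(-x)_{3r}}{27^r\,r!^2\,(1-x)_r}
=\frac{3^{1-x}}2\binom{2x}x.$$
\end{lemma}

\begin{proof}
Since $(1-z)^2(1-4z)=(1-3z)^2-4z^3$, we have the power series identity
$$\frac1{\sqrt{1-4z}}=\frac{1-z}{\sqrt{(1-3z)^2-4z^3}}
=\sum_{r\geq0}\binom{2r}r\frac{(1-z)\,z^{3r}}{(1-3z)^{2r+1}}.$$
Comparing coefficients of $z^x$ gives
$$\binom{2x}x=\sum_{r=0}^{\lfloor x/3\rfloor}3^{x-3r-1}\binom{2r}r
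\left[3\binom{x-r}{2r}-\binom{x-r-1}{2r}\right]
=2\cdot3^{x-1}\sum_{r=0}^{\lfloor x/3\rfloor}\frac{x\,(x-r-1)!}{27^r\,r!^2\,(x-3r)!},$$
and $x\,(x-r-1)!/(x-3r)!=(-x)_{3r}/(1-x)_r$.
\end{proof}

\noindent
As in~\cite{AT}, put $k=pm+r$ with $0\leq r<p$, so that
\begin{equation}\label{blocks}
a_i(pn)=\sum_{m=0}^{\lfloor n/3\rfloor}\ \sum_{r=0}^{p-1}t_i(pn,pm+r).
\end{equation}
We call the inner sum the $m$-th {\em block}.

\begin{lemma}\label{factor}
Let $0\leq m\leq n/3$ and $N=n-3m$. For all $i,r\geq0$,
$$t_i(pn,pm+r)=t_0(pn,pm)\cdot\frac{(-pN)_{3r+i}}{(-3)^i\,27^r}\cdot
\frac{(1+pn+pm)_r}{(1+pm)_r^3\,(1+pm)_{r+i}}.$$
\end{lemma}

\begin{proof}
If $3r+i>pN$, both sides are zero. Otherwise, cancel factorials in \eqref{def},
using $(b+j)!/b!=(1+b)_j$ and $b!/(b-j)!=(-1)^j(-b)_j$.
\end{proof}

\section{The sequences $a_i(n)$ for $i>0$}

\noindent
For $i<p/3$, the next result is \cite[Theorem 3.1]{AT}.

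\begin{theorem}\label{companion}
If $n,i\in\mathbb N^+$ and $i<p/2$, then $a_i(pn)\equiv_{p^2}0$.
\end{theorem}

\begin{proof}
We show that each block is divisible by $p^2$. Fix $m$, and put $N=n-3m$ and
$x=p-i$, so that $x<p<2x$.

\smallskip
\noindent
For $0\leq r<x$, the denominators in Lemma~\ref{factor} are prime to $p$. Also
$(-pN)_{3r+i}\equiv_{p^2}-pN\,(i-1)!\,(i)_{3r}$ and
$(1+pm)_{r+i}\equiv_p i!\,(1+i)_r$. Since $i\equiv_p-x$, we obtain
\begin{equation}\label{low}
\sum_{r=0}^{x-1}t_i(pn,pm+r)\equiv_{p^2}-\frac{pN\,t_0(pn,pm)}{(-3)^i\,i}
\sum_{r=0}^{x-1}\frac{(-x)_{3r}}{27^r\,r!^2\,(1-x)_r}.
\end{equation}
In the last sum the terms with $r>x/3$ are zero. By Lemma~\ref{identity}, that
sum equals $\frac12\,3^{1-x}\binom{2x}x$, which vanishes modulo $p$ because
$x<p<2x$.

\smallskip
\noindent
For $x\leq r<p$, we have $p\leq r+i<2p$ and $3r+i>2p$. If $t_i(pn,pm+r)\neq0$,
then Legendre's formula writes the exponent of $p$ in its multinomial
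coefficient \eqref{def} as a sum of nonnegative contributions from
$p,p^2,\dots$. The contribution from $p$ is
$$(n+m)-3m-(m+1)-\left\lfloor N-\frac{3r+i}p\right\rfloor\geq(N-1)-(N-3)=2.$$
So each of these remaining terms is divisible by $p^2$.
\end{proof}

\section{The reduction for the sequence $a_0(n)$}

\noindent
For an integer $N\geq0$, define the $p$-integral number
$$S(N)=\sum_{r=0}^{p-1}\frac{(-pN)_{3r}}{27^r\,r!^2\,(1-pN)_r}.$$

\begin{lemma}\label{reduction}
If $0\leq m\leq n/3$ and $N=n-3m$, then
$$\sum_{r=0}^{p-1}t_0(pn,pm+r)\equiv_{p^3}t_0(pn,pm)\,S(N).$$
\end{lemma}

\begin{proof}
Because $n+m-N=4m$, every integer $j$ satisfies
$$j^2(j+pn+pm)(j-pN)\equiv_{p^2}j^4+4pmj^3\equiv_{p^2}(j+pm)^4.$$
Let $0<r<p$. Taking the product over $j=1,\dots,r$ and dividing by factors prime
to $p$, we get
$$\frac{(1+pn+pm)_r}{(1+pm)_r^4}\equiv_{p^2}\frac1{r!^2\,(1-pN)_r}.$$
As $p$ divides $(-pN)_{3r}$, Lemma~\ref{factor} with $i=0$ now gives
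$$t_0(pn,pm+r)\equiv_{p^3}t_0(pn,pm)\,\frac{(-pN)_{3r}}{27^r\,r!^2\,(1-pN)_r}.$$
This is trivially true for $r=0$ as well. Sum over $r$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent
It remains to determine $S(N)$ modulo $p^3$.

\begin{lemma}\label{key}
For every integer $N\geq0$, we have $S(N)\equiv_{p^3}3^{(1-p)N}$.
\end{lemma}

\begin{proof}
For $0<j<p$ we have $(j-pN)^{-1}\equiv_{p^3}j^{-1}+j^{-2}pN+j^{-3}(pN)^2$.
Substituting this into $S(N)$ and expanding in powers of $pN$ gives
$$S(N)\equiv_{p^3}c_0+c_1pN+c_2(pN)^2,$$
where $c_0,c_1,c_2$ are $p$-integral and independent of $N$. By Fermat's little
theorem, $3^{1-p}=1+pq$ with $q$ a $p$-integral number, so
$$3^{(1-p)N}\equiv_{p^3}1+Npq+\binom N2p^2q^2.$$
Hence $S(N)-3^{(1-p)N}\equiv_{p^3}P(N)$ for a polynomial $P$ of degree at most
$2$. Any such polynomial satisfies
$$P(N)=P(0)+N\,[P(1)-P(0)]+\binom N2[P(2)-2P(1)+P(0)],$$
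so it suffices to prove the lemma for $N=0,1,2$.

\smallskip
\noindent
Clearly $S(0)=1$. For $N=1,2$ we have $pN/3<p$, and the terms of $S(N)$ with
$r>pN/3$ are zero. Thus $S(N)$ is the sum in Lemma~\ref{identity} with $x=pN$.
By \eqref{WL},
$$S(N)=\frac{3^{1-pN}}2\binom{2pN}{pN}\equiv_{p^3}
\frac{3^{1-pN}}2\binom{2N}N=3^{(1-p)N},$$
where the last step uses $\binom21=2$ and $\binom42=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0\leq m\leq n/3$ and $N=n-3m$. By Lemmas \ref{reduction} and \ref{key},
followed by \eqref{WL}, the $m$-th block of $a_0(pn)$ is congruent modulo $p^3$ to
$$3^{(1-p)N}\,t_0(pn,pm)
=(-1)^{n-m}\binom{3pm}{pm}\binom{2pm}{pm}\binom{pn}{3pm}\binom{pn+pm}{pm}3^N
\equiv_{p^3}t_0(n,m).$$
Summing over $m$ in \eqref{blocks} yields $a_0(pn)\equiv_{p^3}a_0(n)$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The bound $i<p/2$ in Theorem~\ref{companion} is sharp. Indeed, the derivation of
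\eqref{low} is valid for all $0<i<p$, and for $n=1$, $m=0$ its left-hand side is
the whole of $a_i(p)$. Lemma~\ref{identity} then gives
$$a_i(p)\equiv_{p^2}(-1)^i\,\frac{3p}{2i}\binom{2p-2i}{p-i},$$
which is nonzero modulo $p^2$ whenever $p/2<i<p$. For example, $a_2(5)=-150$
while $a_3(5)=-90$.
\end{remark}

\begin{remark}
Both results of~\cite{AT} have come from Lemma~\ref{identity}: the values $x=p$
and $x=2p$ give Theorem~\ref{main}, and $x=p-i$ gives Theorem~\ref{companion}.
The range $i<p/2$ is the one predicted by \cite[Conjecture 7.1]{AT}. That
conjecture also proposes a value for $a_i(pn)$ modulo $p^3$. We do not address
this refinement, nor the congruences of~\cite{AO} for $s\geq2$.
\end{remark}

\end{document}
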